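\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremX}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\A{\mathcal{A}}
\newcommand\C{\mathcal{C}}
\newcommand\B{\mathbb{B}}
\renewcommand\S{\mathbb{S}}
\renewcommand\k{\mathbf{k}}
\newcommand\gpS{\mathfrak{S}}
\newcommand\mB{mB}
\newcommand\ot{\otimes}
\newcommand\ol{\overline}
\newcommand\trl{\triangleleft}
\newcommand\trr{\triangleright}
\newcommand\id{\operatorname{id}}
\newcommand\Ob{\operatorname{Ob}}
\newcommand\rad{\operatorname{rad}}

\title[The Gram operator and the Brauer category]{The Gram operator of a quasi-cellular category and the structure of the Brauer category}
\author{Claude}
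\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G30, 18E05; Secondary 16D90}
\keywords{Brauer category, Quasi-cellular category, Stratified linear category, Morita equivalence, Gram matrix}

\begin{document}

\begin{abstract}
We give a short proof of the structure theorems of Habiro and Katada for quasi-cellular categories and for the Brauer category over a commutative ring.
Their functor $L$ to a category of matrix type is a triangular map of right modules, whose diagonal part is the Gram operator of the canonical pairing.
It follows that $L$ is an isomorphism exactly when this pairing is perfect, and the Morita equivalence with the base category is a special case.
The argument also removes the hypothesis that the category admits an action.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The \emph{Brauer algebra} \cite{Brauer} describes the centralizers of the orthogonal and symplectic groups on tensor spaces.
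Brown \cite{Brown} decomposed it, in the semisimple case, into matrix algebras over group algebras of symmetric groups.
Graham and Lehrer \cite{GL} showed that it is cellular.
K\"onig and Xi \cite{KX} proved that, over a field and for a non-singular parameter, it is Morita equivalent to a direct sum of group algebras of symmetric groups.

Habiro and Katada \cite{HK} recently extended these structural results to the \emph{Brauer category} \cite{LZ} over any commutative ring $\k$, by means of a general theorem on what they call quasi-cellular categories.
The purpose of this paper is to give a short, self-contained proof of both the general theorem and its Brauer case, which are Theorems~1 and~2 of \cite{HK}.

\subsection*{Quasi-cellular categories}

A \emph{stratified linear category} $\C$ over a base category $\A$ has a triangular decomposition $\C^+\ot_\A\C^-\cong\C$, and composition defines a pairing $b:\C^-\ot_\A\C^+\to\A$.
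One calls $\C$ \emph{perfect} if $b$ is a perfect pairing.
A \emph{quasi-cellular category} carries a second pairing $b'$, which is always perfect.
It determines a category $\C_{b'}$ of matrix type and a linear functor $L:\C\to\C_{b'}$.
The definitions are recalled in Sections~\ref{sec:str} and~\ref{sec:L}.

\begin{theoremX}[cf. Lemma~\ref{lem:easy} and Theorems~\ref{thm:key} and~\ref{thm:morita}]\label{thm:A}
For a stratified linear category $\C$ over $\A$, the following are equivalent.
\begin{enumerate}
\item $\C$ is perfect.
\item The pair $(\C^+,\C^-)$ gives a Morita equivalence: $\C^+\ot_\A\C^-\cong\C$ as $\C$-bimodules, and $\C^-\ot_\C\C^+\cong\A$ as $\A$-bimodules.
\end{enumerate}
If $\C$ is quasi-cellular, then they are also equivalent to the following.
\begin{enumerate}
\item[(3)] $L:\C\to\C_{b'}$ is an isomorphism of linear categories.
\end{enumerate}
\end{theoremX}

In \cite{HK}, the implication $(3)\Rightarrow(1)$ is obtained under the further assumption that $b'$ comes from an ``action'' of $\C^-$ on $\C^+$. We do not need this assumption.

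\subsection*{The Brauer category}

The Brauer category $B$ with parameter $\delta\in\k$ is quasi-cellular over the category $\S$ spanned by permutations, and $\mB=B_{b'}$ is the \emph{matrix Brauer category}.
The subscript $\preceq r$ denotes the full subcategory on the objects $r,r-2,r-4,\dots$.
Non-singularity of $\delta$ means that certain Gram determinants are units; see Section~\ref{sec:brauer}.

\begin{theoremX}[cf. Section~\ref{sec:proofB}]\label{thm:B}
For $r\ge0$, the following are equivalent.
\begin{enumerate}
\item $\delta$ is non-singular at ranks $\preceq r$.
\item The pair $(B^+_{\preceq r},B^-_{\preceq r})$ gives a Morita equivalence between $B_{\preceq r}$ and $\S_{\preceq r}$.
\item $L:B_{\preceq r}\to\mB_{\preceq r}$ is an isomorphism.
\end{enumerate}
If $\k$ is a field of characteristic $0$, then they are also equivalent to the following.
\begin{enumerate}
\item[(4)] $B_{\preceq r}$ and $\S_{\preceq r}$ are Morita equivalent.
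\end{enumerate}
\end{theoremX}

As a complement, we show that (4) is equivalent to the other conditions over every commutative ring (Proposition~\ref{prop:anyring}).

\subsection*{The method and earlier work}

The proof in \cite{HK} develops twisted tensor products of monoids in a monoidal category, stack multiplication, canonical idempotents and precontractions.
For the Brauer category, it also constructs a second twist, and a copairing over a localized polynomial ring.
We replace these steps by one observation: $L$ is a triangular map of right $\C$-modules, and its diagonal part is the \emph{Gram operator} $G$ defined by $b(v,u)=b'(v,Gu)$.
Hence $L$ is invertible if and only if $G$ is.
For $b'=b$, the map $L$ is the first isomorphism in Theorem~\ref{thm:A}(2), and the second isomorphism holds without any hypothesis.
For the Brauer category, $G$ is given by the matrices that define non-singularity.

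The ingredients have precedents.
The definitions and the functor $L$ are due to Habiro and Katada.
The operator $G$ occurs in \cite[Section~1.7]{HK} as $K^+_{b,b'}$ when $b$ is perfect, and our geometric series corresponds to their stack-inverse \cite[Section~3.1]{HK}.
Triangularity arguments with Gram matrices are classical for cellular algebras \cite{GL,KX}, and similar ones prove theorems of Dold--Kan type \cite{Walde}.
Our treatment of condition (4) in characteristic $0$ is the usual argument with the radical of a cell module; compare \cite[Theorem~3.8]{GL}.

The module $\C^+$ is the sum of the standard modules studied by Sam--Snowden \cite{SS} and Di--Li--Liang \cite{DLL}.
The closest criteria for Morita equivalence outside \cite{HK} are \cite[Theorem~D]{DLL} and \cite[Theorem~4.3]{Li}, which work over a field under finiteness and projectivity hypotheses, and \cite[Theorem~C]{DLL}, which assumes the existence of suitable central idempotents.
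None of the results just mentioned is used in our proofs.

\subsection*{Organization}
Section~\ref{sec:str} sets up the bimodules $\C^\pm$ and their pairings.
Section~\ref{sec:L} proves Theorem~\ref{thm:A}, and Section~\ref{sec:brauer} deduces Theorem~\ref{thm:B}.
Section~\ref{sec:anyring} contains the complement and is not needed for either theorem.

\subsection*{Conventions}
We fix a commutative ring $\k$, over which all categories are linear.
We identify a small linear category $\C$ with the algebra $\bigoplus_{x,y}\C(x,y)$, in which non-composable morphisms have product $0$. Thus $\C(x,y)=1_y\C1_x$.
A left module $X$ is required to satisfy $X=\bigoplus_x1_xX$, and similarly for right modules.
Two categories are \emph{Morita equivalent} if their module categories are linearly equivalent.

\section{Stratified linear categories}\label{sec:str}

We recall the definitions of \cite{HK} in terms of elements, and prove two lemmas.

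\subsection{The bimodules $\C^+$ and $\C^-$}

A \emph{base category} is a linear category $\A$ whose objects form a poset with the descending chain condition, and such that $\A(x,y)=0$ for $x\ne y$. Put $\A_x=\A(x,x)$.
A \emph{stratified linear category} over $\A$ is a linear category $\C$ with $\Ob(\C)=\Ob(\A)$ and with wide linear subcategories $\C^+$ and $\C^-$ such that
\begin{itemize}
\item $\C^+(x,y)=0=\C^-(y,x)$ unless $x\le y$,
\item $\C^+(x,x)=\C^-(x,x)=\A_x$ for all $x$,
\item the composition map $m:M:=\C^+\ot_\A\C^-\to\C$ is bijective.
\end{itemize}
The letter $u$ will always denote an element of $\C^+$, and $v$ an element of $\C^-$.

Write $\C^\pm=\A\oplus N^\pm$, where $N^\pm=\bigoplus_{x\ne y}\C^\pm(x,y)$ is an ideal of $\C^\pm$.
Since $m$ is bijective, we have
\[
\C=\A\oplus N^+\oplus N^-\oplus N^+N^-.
\]
Let $\pi^\pm:\C\to\C^\pm$ and $\varepsilon:\C\to\A$ be the corresponding projections. Their kernels are
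\[
\ker\pi^+=\C N^-,\qquad \ker\pi^-=N^+\C,\qquad \ker\varepsilon=N^+\C+\C N^-.
\]
Thus $\C^+=\C/\C N^-$ is a $(\C,\A)$-bimodule and $\C^-=\C/N^+\C$ is an $(\A,\C)$-bimodule, where $f\in\C$ acts by
\[
f\trr u=\pi^+(fu),\qquad v\trl f=\pi^-(vf).
\]
Note that $f\trr u=fu$ for $f\in\C^+$, and $v\trl f=vf$ for $f\in\C^-$.
These actions make $M$ a $\C$-bimodule. In general, $m$ is not a $\C$-bimodule map.

\begin{lemma}\label{lem:easy}
For every stratified linear category $\C$, we have $\C^-\ot_\C\C^+\cong\A$ as $\A$-bimodules.
\end{lemma}

\begin{proof}
We have $(\C/N^+\C)\ot_\C(\C/\C N^-)\cong\C/(N^+\C+\C N^-)\cong\A$.
\end{proof}

\subsection{Pairings}

A \emph{pairing} is an $\A$-bimodule map $\beta:\C^-\ot_\A\C^+\to\A$, written $\beta(v,u)$.
The \emph{canonical pairing} is $b(v,u)=\varepsilon(vu)$.
By the description of the kernels above, it satisfies
\begin{gather}
\label{eq:inv}
b(v\trl f,u)=\varepsilon(vfu)=b(v,f\trr u)\qquad(f\in\C),\\
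\label{eq:lead}
v\trl u\in b(v,u)+N^-,\qquad v\trr u\in b(v,u)+N^+.
\end{gather}

A \emph{copairing} for $\beta$ is a family of pairs $u_i\in\C^+(y_i,x_i)$, $v_i\in\C^-(x_i,y_i)$, with only finitely many $i$ for each value of $x_i$, satisfying the \emph{zigzag identities}
\begin{gather}\label{eq:zigzag}
\sum_iu_i\,\beta(v_i,u)=u,\qquad\sum_i\beta(v,u_i)\,v_i=v
\end{gather}
for all $u$ and $v$. These sums, like all sums over $i$ below, have finitely many nonzero terms.
We call $\beta$ \emph{perfect} if it has a copairing, and we call $\C$ \emph{perfect} if $b$ is perfect.

\begin{lemma}\label{lem:slide}
Let $(u_i,v_i)$ be a copairing for $\beta$. If $f\in\C$ satisfies $\beta(v\trl f,u)=\beta(v,f\trr u)$ for all $u,v$, then
\[
\sum_i(f\trr u_i)\ot v_i=\sum_iu_i\ot(v_i\trl f).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:zigzag}, both sides are equal to $\sum_{i,j}u_j\,\beta(v_j,f\trr u_i)\ot v_i$.
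\end{proof}

The lemma applies to every $f\in\A$. Hence $a\mapsto\sum_iau_i\ot v_i$ is an $\A$-bimodule map $\A\to M$, and our notion of perfectness agrees with that of \cite{HK}.

\section{The functor $L$ and the Gram operator}\label{sec:L}

In this section, $\C$ is a stratified linear category over $\A$. We prove Theorem~\ref{thm:A}.

\subsection{The functor $L$}

Let $b'$ be any perfect pairing, with copairing $(u_i,v_i)$.
The pair $(\C,b')$ is called a \emph{quasi-cellular category} if $b'(v,u)=b(v,u)$ whenever $u$ or $v$ lies in $\A$. We will not use this normalization.

The category $\C_{b'}$ has the same objects as $\C$, hom-spaces $\C_{b'}(x,z)=1_zM1_x$, and composition
\[
(u\ot v)*(u'\ot v')=u\,b'(v,u')\ot v'.
\]
By \eqref{eq:zigzag}, the identity of $x$ is $\sum_{x_i=x}u_i\ot v_i$.
Following \cite[Section~4.2]{HK}, define
\[
L:\C\to M,\qquad L(f)=\sum_iu_i\ot(v_i\trl f).
\]
This is a map of right $\C$-modules, which sends $\C(x,z)$ to $\C_{b'}(x,z)$ and preserves identities.
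By \eqref{eq:zigzag}, we have $t*L(g)=t\trl g$ for $t\in M$. Therefore
\[
L(f)*L(g)=L(f)\trl g=L(fg),
\]
and $L:\C\to\C_{b'}$ is a linear functor. It is an isomorphism if and only if it is bijective as a map $\C\to M$.

\subsection{The Gram operator}

Define the \emph{Gram operator} by
\[
G:\C^+\to\C^+,\qquad G(u)=\sum_iu_i\,b(v_i,u).
\]
It is right $\A$-linear and preserves each $\C^+(y,x)$. By \eqref{eq:zigzag}, we have
\begin{gather}\label{eq:G}
b'(v,Gu)=b(v,u).
\end{gather}

\begin{theorem}\label{thm:key}
For any perfect pairing $b'$, the following are equivalent.
\begin{enumerate}
\item[(a)] $b$ is perfect.
\item[(b)] $G$ is bijective.
\item[(c)] $L$ is bijective.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b).
Exchanging the roles of $b$ and $b'$ gives a map $G'$ with $b(v,G'u)=b'(v,u)$.
Then $b'(v,GG'u)=b'(v,u)$ and $b(v,G'Gu)=b(v,u)$.
The first identity of \eqref{eq:zigzag}, applied to $b'$ and to $b$, gives $GG'=G'G=\id$.

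(b)$\Rightarrow$(a).
The family $(G^{-1}u_i,v_i)$ is a copairing for $b$. Indeed, its first zigzag identity reads $G^{-1}G=\id$, and by \eqref{eq:G} its second is the one for $b'$.

(b)$\Rightarrow$(c).
Write $M=\bigoplus_yM_y$ with $M_y=\C^+1_y\ot_{\A_y}1_y\C^-$, and let $u\in\C^+1_y$, $v\in1_y\C^-$.
The element $v_i\trl u$ lies in $\C^-(y,y_i)$. So it vanishes unless $y_i\le y$, and it equals $b(v_i,u)$ if $y_i=y$. Hence
\begin{gather}\label{eq:tri}
L(uv)=\sum_iu_i\ot(v_i\trl u)v\ \in\ G(u)\ot v+\bigoplus_{w<y}M_w.
\end{gather}
Thus $(G^{-1}\ot\id)Lm=\id-T$, where $T(M_y)\subset\bigoplus_{w<y}M_w$.
By well-founded induction on $y$, each element of $M_y$ is killed by a power of $T$, since its image under $T$ is a finite sum of elements of summands $M_w$ with $w<y$.
Therefore $\id-T$ has inverse $\sum_{n\ge0}T^n$, and $L$ is bijective.

(c)$\Rightarrow$(b).
Since $L$ is an isomorphism of right $\C$-modules, it induces a bijection
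\[
\C^+=\C/\C N^-\longrightarrow M/(M\trl N^-)=\C^+\ot_\A(\C^-/N^-)=\C^+.
\]
By \eqref{eq:lead}, this bijection is $G$.
\end{proof}

\subsection{Morita equivalence}

Here no auxiliary pairing is given.

\begin{theorem}\label{thm:morita}
The category $\C$ is perfect if and only if $M\cong\C$ as $\C$-bimodules.
\end{theorem}

\begin{proof}
Suppose that $b$ is perfect, and take $b'=b$ in Theorem~\ref{thm:key}.
Then $L:\C\to M$ is an isomorphism of right $\C$-modules.
By \eqref{eq:inv} and Lemma~\ref{lem:slide}, we have $L(f)=\sum_i(f\trr u_i)\ot v_i$, so $L$ is also left $\C$-linear.

Conversely, let $\varphi:M\to\C$ be a $\C$-bimodule isomorphism.
Put $e_y=\varphi(1_y\ot1_y)\in\C(y,y)$, and put $k_y=\varepsilon(e_y)=\pi^\pm(e_y)\in\A_y$.
Then $\varphi(u\ot v)=ue_yv$ for $u\in\C^+1_y$ and $v\in1_y\C^-$.
For each $x$, write $\varphi^{-1}(1_x)$ as a finite sum $\sum_{x_i=x}u_i\ot v_i$ with $u_i\in\C^+(y_i,x)$ and $v_i\in\C^-(x,y_i)$.
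Since $\varphi$ is a bimodule map, we have
\begin{align*}
u&=\varphi\Bigl(\sum_iu_i\ot(v_i\trl u)\Bigr)=\sum_iu_i\,e_{y_i}\,(v_i\trl u),\\
v&=\varphi\Bigl(\sum_i(v\trr u_i)\ot v_i\Bigr)=\sum_i(v\trr u_i)\,e_{y_i}\,v_i.
\end{align*}
Apply $\pi^+$ to the first line and $\pi^-$ to the second. By \eqref{eq:lead}, we obtain
\[
u=\sum_iu_i\,k_{y_i}\,b(v_i,u),\qquad v=\sum_ib(v,u_i)\,k_{y_i}\,v_i.
\]
Hence $(u_ik_{y_i},v_i)$ is a copairing for $b$.
\end{proof}

The correction by the elements $k_y$ is the one made in \cite[Section~1.4]{HK}. Here we do not need to invert them.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorem~\ref{thm:morita} and Lemma~\ref{lem:easy} give $(1)\Leftrightarrow(2)$, and Theorem~\ref{thm:key} gives $(1)\Leftrightarrow(3)$.
\end{proof}

\section{The Brauer category}\label{sec:brauer}

We describe the quasi-cellular structure of the Brauer category and compute its Gram operator.

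\subsection{The quasi-cellular structure}

Fix $\delta\in\k$. The objects of $B$ are the non-negative integers.
The module $B(p,q)$ is free on the \emph{Brauer diagrams}, that is, the perfect matchings of $p$ source points and $q$ target points.
Diagrams are composed by concatenation, each closed loop being replaced by a factor $\delta$.
Let $\ol f$ denote the diagram $f$ with source and target exchanged.
Write $p\preceq q$ if $q-p$ is even and non-negative.

A diagram $f$ is \emph{upward} if it matches no two source points, and \emph{downward} if $\ol f$ is upward.
These diagrams span subcategories $B^+$ and $B^-$. Their intersection is the base category $\S$, with $\S_p=\k[\gpS_p]$ and order $\preceq$.
Let $\B^{+,m}(p,q)$ be the set of \emph{monotone} upward diagrams from $p$ to $q$, namely those whose through strands preserve the order of the points.

Every diagram from $p$ to $q$ is uniquely of the form
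\[
f\sigma\ol g,\qquad s\preceq p,q,\quad f\in\B^{+,m}(s,q),\quad\sigma\in\gpS_s,\quad g\in\B^{+,m}(s,p).
\]
Here $f$ records the pairs of target points, $g$ the pairs of source points, and $\sigma$ the through strands.
In particular, $B^+(s,q)$ is a free right $\S_s$-module on the elements $f$, and $B^-(p,s)$ is a free left $\S_s$-module on the elements $\ol g$.
It follows that $B$ is stratified over $\S$.

For a downward diagram $v$ and an upward diagram $u$, set $b'(v,u)=\sigma$ if $v=\sigma\ol u$ for a permutation $\sigma$, and $b'(v,u)=0$ otherwise.
This defines a pairing, since $\ol{\tau u\rho}=\rho^{-1}\ol u\,\tau^{-1}$ for permutations $\tau,\rho$.
For $f,g\in\B^{+,m}(p,q)$, the value $b'(\ol f,g)$ is $1_p$ if $f=g$ and $0$ otherwise.
Hence the pairs $(f,\ol f)$, with $f$ monotone upward, form a copairing, and $(B,b')$ is quasi-cellular. Put $\mB=B_{b'}$.
All of this structure, including $L$, restricts to $B_{\preceq r}$, because its set of objects is downward closed.

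\subsection{The Gram matrices}

For $p\preceq q$, consider the matrix
\[
A_{p,q}=\bigl(b(\ol f,g)\bigr)_{f,g\in\B^{+,m}(p,q)}
\]
over $\S_p$. Let $\iota(A_{p,q})$ be the matrix over $\k$ obtained by replacing each entry with its matrix in the left regular representation.
As in \cite[Section~7.1]{HK}, we call $\delta$ \emph{non-singular at ranks $\preceq r$} if $\det\iota(A_{p,q})$ is a unit of $\k$ for all $p\preceq q\preceq r$.

\begin{lemma}\label{lem:gram}
The matrix of $G$ on $B^+(p,q)$ in the basis $\{g\sigma\mid g\in\B^{+,m}(p,q),\ \sigma\in\gpS_p\}$ is $\iota(A_{p,q})$.
\end{lemma}

\begin{proof}
By the definition of $G$, we have $G(g\sigma)=\sum_{f\in\B^{+,m}(p,q)}f\,b(\ol f,g)\,\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}\label{sec:proofB}

Let $\C=B_{\preceq r}$ and $\A=\S_{\preceq r}$.
By Lemma~\ref{lem:gram}, condition (1) says that $G$ is bijective on $\C^+$.
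So (1), (2) and (3) are equivalent by Theorems~\ref{thm:key} and~\ref{thm:A}.
Tensoring with the bimodules $\C^\pm$ shows that (2) implies (4).

To prove $(4)\Rightarrow(1)$, fix $p\preceq r$ and put
\begin{gather}\label{eq:K}
K_p=\{u\in\C^+1_p\mid b(v,u)=0\text{ for all }v\}.
\end{gather}
This is a $\C$-submodule of $\C^+1_p$ by \eqref{eq:inv}, and it contains the kernel of $G$ on $\C^+1_p$ by \eqref{eq:G}.
Moreover, $1_pK_p=0$, since $b(1_p,a)=a$ for $a\in\A_p$.

Now let $\k$ be a field of characteristic $0$, and assume (4).
All $\A$-modules are semisimple by Maschke's theorem, and hence so are all $\C$-modules.
Thus $K_p$ has a complement in $\C^+1_p$.
As $1_pK_p=0$, this complement contains the generator $1_p$ of $\C^+1_p$, and so $K_p=0$.
Therefore $G$ is injective on each finite-dimensional space $B^+(p,q)$ with $p\preceq q\preceq r$, which gives (1).
\qed

\begin{remark}
Formula \eqref{eq:tri} says that the matrix of $L:B(p,q)\to\mB(p,q)$ in the diagram bases is block triangular. With Lemma~\ref{lem:gram}, it gives
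\[
\det L|_{B(p,q)}=\prod_{s\preceq p,q}\bigl(\det\iota(A_{s,q})\bigr)^{|\B^{+,m}(s,p)|}
\]
for every $\delta$. This determines exactly the hom-spaces on which $L$ is bijective.
\end{remark}

\section{Morita equivalence over an arbitrary ring}\label{sec:anyring}

We remove the restriction on $\k$ in the last part of Theorem~\ref{thm:B}, by comparing the sums of the entries of the Cartan matrices.
For Brauer and Birman--Murakami--Wenzl algebras over a field, see Rui--Si \cite{RS} for a related criterion.

\begin{proposition}\label{prop:anyring}
Let $\k$ be any commutative ring. If $B_{\preceq r}$ and $\S_{\preceq r}$ are Morita equivalent, then $\delta$ is non-singular at ranks $\preceq r$.
\end{proposition}

\begin{proof}
A linear equivalence restricts to the modules annihilated by a given maximal ideal of $\k$, and an element of $\k$ lying in no maximal ideal is a unit.
So we may assume that $\k$ is a field.
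Then $\C=B_{\preceq r}$ and $\A=\S_{\preceq r}$ are finite-dimensional algebras.
For such an algebra $R$, let $c(R)$ be the sum of the lengths $\ell(P)$ of the indecomposable projective modules $P$, taken up to isomorphism.
By assumption, $c(\C)=c(\A)$.

For $p\preceq r$ and an indecomposable projective $\A_p$-module $P$, put $\Delta(P)=\C^+\ot_\A P$.
This $\C$-module is generated by $1_p\Delta(P)=P$, on which $\C(p,p)$ acts through $\varepsilon$.
Hence $1_p\C Q=Q$ for each $\A_p$-submodule $Q\subset P$, and a submodule $X\subset\Delta(P)$ is proper if and only if $1_pX\subset\rad P$.
It follows that $\Delta(P)$ has a simple top $D$, with $1_pD\cong P/\rad P$ and $1_qD=0$ for $q<p$.
Since $D$ determines $p$ and $P$, the modules $\Delta(P)$ are quotients of pairwise non-isomorphic indecomposable projective $\C$-modules.
Thus
\[
\sum_{p,P}\ell(\Delta(P))\le c(\C)=c(\A)=\sum_{p,P}\ell(P).
\]

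Let $X\subset\Delta(P)$ be a submodule with $1_pX=0$.
As $Q$ runs through a composition series of $P$, the submodules $X+\C Q$ increase strictly, because $1_p(X+\C Q)=Q$.
Hence $\ell(\Delta(P))\ge\ell(P)+\ell(X)$.
Since this holds for all $p$, $P$ and $X$, the displayed inequality forces $X=0$.

Finally, $\C^+1_p=\C^+\ot_\A\A_p$ is a direct sum of modules $\Delta(P)$.
The projections of the submodule $K_p$ of \eqref{eq:K} to these summands are killed by $1_p$, so they vanish.
Thus $K_p=0$, and we conclude as in Section~\ref{sec:proofB}.
\end{proof}

\end{document}
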